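\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rat}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\lead}{\mathsf{lead}}
\newcommand{\zla}{{\sc PosLimAvg}}
\newcommand{\asla}{{\sc AsLimAvg}}
\newcommand{\nla}{{\sc NLimAvg}}

\title{Probabilistic Limit-Average Automata\\ and the Domino Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A probabilistic limit-average automaton reads an infinite word, chooses its
transitions at random, and collects the long-run average of their weights. In
the positive semantics of Chatterjee, Doyen and Henzinger, a word is worth the
essential supremum of this average. We prove that the emptiness problem, which
asks whether some word is worth at least a given rational, is undecidable,
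although the best value can be computed to any precision. Undecidability holds
already for two letters and a single Markov chain that restarts at a constant
rate, where the letters select only the weights and the restart distribution.

The proof is a one-dimensional counterpart of Berger's theorem. It encodes Wang
tilings in the optimal words of a pair interaction built from finitely many
rational geometric sequences. As a consequence, threshold problems are
undecidable for the ground-state energy of the Ising chain with exponentially
decaying couplings, and for the average quadratic cost of a stable linear system
with two input values. We also answer the other questions that those authors
left open for limit averages: the positive semantics cannot simulate
nondeterminism, it is not closed under sum, and universality is undecidable.
\end{abstract}

\section{Introduction}

A quantitative specification measures each behaviour of a system by a number,
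such as its average cost. When the system is subject to random events, a natural
formalism is the \emph{probabilistic weighted automaton} of Chatterjee, Doyen and
Henzinger~\cite{CDH09}. An infinite word determines a random run, whose weights
are aggregated into a random value. The \emph{positive semantics} assigns to the
word the essential supremum of this value, and the \emph{almost-sure semantics}
its essential infimum. The basic algorithmic questions are \emph{emptiness} and
\emph{universality}: does some word, or every word, have value at least~$\nu$?
For the limit average, both questions were left open in~\cite{CDH09}, together
with one question on expressiveness and one on closure.

These automata are Markov decision processes with a blind controller, and
several neighbouring problems are understood. The best expected limit average
cannot be approximated~\cite{MHC03}. With weights $0$ and~$1$, it is undecidable
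whether some word has expected value~$1$, which settles emptiness in the
almost-sure semantics, while it is decidable whether some word has positive
expected value~\cite{CHT11}. Ultimately periodic words come arbitrarily close to
the best expected value~\cite{CSZ22}. Under ergodicity assumptions this value can
be approximated, but it is undecidable whether it lies \emph{strictly} above a
threshold~\cite{CLSZ24,CLSZ26}.

Emptiness in the positive semantics has, to our knowledge, remained open. It
meets an obstacle that the reductions from probabilistic automata on finite
words do not address. We show that the best value is attained, and can be
approximated for every automaton. Hence emptiness would be decidable if a
rational optimum were always attained by an ultimately periodic word. An
undecidability proof needs automata whose optimum is \emph{exactly} a prescribed
rational, and for which every ultimately periodic word is strictly worse. Our
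main result (Theorem~\ref{thm:main}) is that such automata can encode the domino
problem. They can be taken of a very simple form: one Markov chain, which at each
step restarts with a fixed probability from a distribution chosen by the current
letter. The paper has three parts, summarized in Table~\ref{tab:results}.

First, we study expressive power. Restart automata compute averages of
\emph{pair interactions}, in which two letters at distance $n$ contribute an
amount that decays geometrically with~$n$. We construct a rational pair
interaction whose optimum is~$0$, and whose optimal stationary processes are
those carried by a family of Toeplitz words~\cite{JK69}. These words have
infinitely many levels, and each level has a freely chosen colour. Aperiodic
optima of pair interactions are known in statistical mechanics, where they are
obtained by tuning a real parameter~\cite{BB82}, or by building an aperiodic set
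of distances into the interaction~\cite{EKM20}. Here the data are finitely many
rationals. We also show that nondeterministic limit-average automata cannot be
simulated in the positive semantics.

Second, we show that the positive semantics is not closed under sum. This was
the only closure question left open in~\cite{CDH09}.

Third, we turn to the decision problems. We superpose Toeplitz words in the
bases $15$, $45$ and $135$. Because these bases have the same prime factors with
different multiplicities, a condition on single positions can compare level $k$
with levels $2k+1$ and $3k+2$. This is enough to encode a tiling of the plane.
Forcing a hierarchy and then computing inside it is the plan of
Berger~\cite{Ber66} and Robinson~\cite{Rob71}; we carry it out on a line, with
pair interactions only. The consequences for Ising chains and linear systems are
given in Corollary~\ref{cor:ising}. Universality is much easier, and we include
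a proof by the standard reduction for completeness.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & simulates \nla & closed under sum & emptiness & universality\\
\hline
\zla & no (Thm.~\ref{thm:expr}) & no (Thm.~\ref{thm:sum}) &
undec.\ (Thm.~\ref{thm:main}) & undec.\ (Thm.~\ref{thm:univ})\\
\hline
\asla & no \cite{CDH09} & no \cite{CDH09} & undec.\ \cite{CHT11} &
undec.\ (Thm.~\ref{thm:univ})\\
\hline
\end{tabular}
\end{center}
\caption{Expressiveness, closure and decision problems for limit
averages.\label{tab:results}}
\end{table}

\section{Definitions}

A quantitative language is a function $L:\Sigma^\omega\to\mathbb R$, and its
\emph{top value} is $\Top(L)=\sup_w L(w)$. Positions in words start at~$0$. We
write $[P]$ for $1$ if $P$ holds and $0$ otherwise, and $\Z/b$ for the integers
modulo~$b$.

\smallskip\noindent{\bf Probabilistic limit-average automata.}
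Following~\cite{CDH09}, an automaton $A=\langle Q,\rho_I,\Sigma,\delta,\gamma\rangle$
has finite sets $Q$ of states and $\Sigma$ of letters, an initial distribution
$\rho_I$, a successor distribution $\delta(q,\sigma)$ for each state and letter,
and rational transition weights $\gamma(q,\sigma,q')$. A word $w$ induces a
random run. If its weights are $X_0,X_1,\dots$, then its value is
$\liminf_n\frac1n\sum_{t<n}X_t$. The essential supremum of this value is
$L_A^{>0}(w)$, and its essential infimum is $L_A^{=1}(w)$. The corresponding
classes are \zla\ and \asla. In the nondeterministic class \nla, probabilities
are ignored and a word gets the supremum of the values of its runs. A class is
\emph{reducible} to another if all its languages are definable in the other.

\smallskip\noindent{\bf Restart automata.}
We call $A$ a \emph{restart automaton} if there are a number $0<\theta<1$, a
stochastic matrix $P$, and distributions $\rho_\sigma$ such that
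\[
\delta(q,\sigma)=\theta\,P(q,\cdot)+(1-\theta)\,\rho_\sigma
\qquad\text{for all $q$ and $\sigma$.}
\]

\smallskip\noindent{\bf Decision problems.}
The input is an automaton with rational probabilities, defining a language $L$,
and a number $\nu\in\rat$. The \emph{emptiness problem} asks if $L(w)\ge\nu$ for
some $w$, and the \emph{universality problem} if $L(w)\ge\nu$ for all~$w$.

\smallskip\noindent{\bf Periodic words.}
For a finite word $u$, let $M_u$ be its transition matrix, and $\gamma_u(q)$ the
expected total weight of reading $u$ from~$q$. On input $u^\omega$, the states
between the copies of $u$ form a Markov chain with matrix~$M_u$. Almost surely
it enters a closed recurrent set $C$, and the run has value $\pi_C\gamma_u/|u|$,
where $\pi_C$ is the stationary distribution of~$C$. Thus
\begin{equation}\label{eq:periodic}
|u|\cdot L_A^{>0}(u^\omega)=\max\{\pi_C\gamma_u\mid C\text{ a reachable closed
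recurrent set of }M_u\}.
\end{equation}
In particular, the values of ultimately periodic words are computable.

\smallskip\noindent{\bf Remark.}
A martingale with bounded increments is almost surely $o(n)$ at time~$n$. Hence
the value of a run is almost surely unchanged if each weight is replaced by its
expectation given the current state and letter.

\section{Expressive Power of Probabilistic Limit-Average Automata}

\subsection{Pair interactions}

A \emph{pair interaction} $\Phi$ over $\Sigma$ consists of a function
$\Phi_0:\Sigma\to\rat$ and finitely many \emph{terms} $(j,d,z,\varphi)$, where
$j,d\ge1$ are integers, $z\in\rat\cap[0,1)$, and $\varphi:\Sigma^2\to\rat$. For
$n\ge1$, let $\Phi_n$ be the sum of $z^l\varphi$ over all terms and all $l\ge0$
with $n=j+ld$. We take $0^0=1$, so a term with $z=0$ acts at a single distance.
Define
\[
H_\Phi(u)=\sum_t\Phi_0(u_t)+\sum_{s<t}\Phi_{t-s}(u_s,u_t),\qquad
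L_\Phi(w)=\liminf_{n\to\infty}\frac{H_\Phi(w_0\dots w_{n-1})}{n}.
\]
The number $\|\Phi\|=\sum_{n\ge1}n\max|\Phi_n|$ is finite, and it bounds
$|H_\Phi(uv)-H_\Phi(u)-H_\Phi(v)|$.

\begin{lemma}\label{lem:automaton}
From $\Phi$ one can compute a rational restart automaton $A$ such that
$L_A^{>0}=L_A^{=1}=L_\Phi$.
\end{lemma}
\begin{proof}
Let the terms be $(j_i,d_i,z_i,\varphi_i)$ for $1\le i\le N$, where we may assume
$N\ge1$. Choose a rational $0<\theta<1$ with $\theta^{d_i}\ge z_i$ for all~$i$.
\begin{enumerate}
\item \emph{States.} These are an initial state $\bot$ and the triples
$(i,x,\ell)$ with $x\in\Sigma$ and $1\le\ell<j_i+d_i$.
\item \emph{Transitions.} The distribution $\rho_\sigma$ is uniform on the $N$
states $(i,\sigma,1)$. The matrix $P$ fixes $\bot$ and increments $\ell$, except
that from $(i,x,j_i+d_i-1)$ it goes to $(i,x,j_i)$ with probability
$z_i/\theta^{d_i}$, and to $\bot$ otherwise.
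\item \emph{Weights.} Let $p_i=(1-\theta)\theta^{j_i-1}/N$. Reading $y$ has weight
$\Phi_0(y)+\varphi_i(x,y)/p_i$ from $(i,x,j_i)$, and weight $\Phi_0(y)$ from all
other states.
\end{enumerate}
Just before $w_t$ is read, the state $(i,x,j_i)$ has probability
$p_i\sum_l z_i^l\,[w_{t-j_i-ld_i}=x]$, summed over $l\ge0$ with $j_i+ld_i\le t$.
So the expected total weight of a prefix $u$ is $H_\Phi(u)$.

A restart erases the past, so the weights at times $s<t$ have covariance
$O(\theta^{t-s})$. The sum of the first $n$ weights therefore has variance
$O(n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, it is almost
surely within $o(n)$ of its expectation as $n$ runs over the squares. As the
weights are bounded, the same holds for all~$n$.
\qed
\end{proof}

For a stationary process $W=(W_t)_{t\in\Z}$ with values in $\Sigma$, define its
\emph{payoff}
\[
R_\Phi(W)=\E\,\Phi_0(W_0)+\sum_{n\ge1}\E\,\Phi_n(W_0,W_n).
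\]

\begin{lemma}\label{lem:stationary}
We have $\Top(L_\Phi)=\max_W R_\Phi(W)$, and some word attains this value.
\end{lemma}
\begin{proof}
The payoff is continuous on the weakly compact set of stationary laws, so it has
a maximum. Given $w$, extend it arbitrarily to the left and shift it by a uniform
time in $[0,n)$. Every limit point as $n\to\infty$ is stationary and has payoff at
least $L_\Phi(w)$. Conversely, by the ergodic theorem $L_\Phi(W_0W_1\dots)$ has
expectation $R_\Phi(W)$, so some word has value at least $R_\Phi(W)$.
\qed
\end{proof}

\subsection{Toeplitz words}

Fix an odd integer $b\ge7$ and a nonempty finite set $C$ of \emph{colours}. The
alphabet is $\Gamma=C\times(\Z/b\setminus\{0\})$. For $x=(c,r)$ we call $r$ the
\emph{digit} of $x$, and write $-x=(c,-r)$.

A word $w\in\Gamma^\Z$ is a \emph{Toeplitz word} in base $b$ if there are
integers $o_k$ with $o_{k+1}\equiv o_k\pmod{b^k}$, colours $c_k$, and signs
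$s_k=\pm1$, for $k\ge0$, such that
\begin{equation}\label{eq:toeplitz}
w_t=(c_k,\,s_km)\qquad\text{whenever $t=o_{k+1}+mb^k$ and $b\nmid m$.}
\end{equation}
Such a position $t$ has \emph{level}~$k$. Our aim is a pair interaction whose
optimal processes are exactly those carried by Toeplitz words. We first force a
single level.

\smallskip\noindent{\bf Patterns.}
A word $v$ indexed by an interval \emph{follows the pattern}
$(c,o,s)\in C\times\Z/b\times\{\pm1\}$ if $v_t=(c,s(t-o))$ for all
$t\not\equiv o\pmod b$. The positions $t\equiv o$ are the \emph{holes}. A word of
length at least $b-1\ge6$ follows at most one pattern. Indeed, given two
patterns, some two adjacent positions are holes of neither, and their letters
determine $c$, $s$ and~$o$.

To a letter $x=(c,r)$ at position $t$ we associate the directed edge with tail
$(c,t-r)$ and head $(c,t+r)$, on the vertex set $C\times\Z/b$. Let $\eta_t(x)$ be
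the vector that is $1$ at the tail, $-1$ at the head, and $0$ elsewhere. As $b$
is odd, the two endpoints are distinct and determine $t$ modulo~$b$. So edges at
incongruent positions have at most one common vertex. The inner product of their
vectors is $1$ if they have the same tail or the same head, and is $0$ or $-1$
otherwise. For $v\in\Gamma^b$ let
\[
G(v)=\frac12\Big\|\sum_{t=0}^{b-1}\eta_t(v_t)\Big\|^2
=b+\sum_{s<t}\langle\eta_s(v_s),\eta_t(v_t)\rangle,
\qquad \kappa=b+\binom{b-1}{2}.
\]

\begin{lemma}\label{lem:window}
If $v$ follows a pattern, then $G(v)=\kappa$. Otherwise $G(v)\le\kappa-1$. If $v$
is constant, then $G(v)=0$.
\end{lemma}
\begin{proof}
The word $v$ follows a pattern if and only if $b-1$ of its edges have a common
tail or a common head $(c,o)$. These edges then form a star whose leaves are all
the other vertices of colour $c$, and they contribute $\binom{b-1}{2}$. The edge
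of the hole joins two leaves, or two vertices of another colour. It is thus
orthogonal to the sum of the star, and $G(v)=\kappa$.

Otherwise, let $d\le b-2$ be the largest number of edges with a common tail or a
common head. Call two edges \emph{aligned} if they have the same tail or the same
head. It suffices to show that fewer than $\binom{b-1}{2}$ pairs are aligned. If
$d\le2$, there are at most $b<\binom{b-1}{2}$ such pairs. If $d\ge3$, take $d$
edges with, say, a common tail. Their heads are distinct, so each other edge is
aligned with at most one of them. Hence at least $(d-1)(b-d)\ge2(b-3)\ge b$ pairs
are not aligned, and at most $\binom b2-b=\binom{b-1}{2}-1$ are.

Finally, if $v$ is constant, then each vertex of its colour is once a tail and
once a head, so the vectors sum to zero.
\qed
\end{proof}

For $1\le j<b$ let $\psi_j(x,y)=\langle\eta_0(x),\eta_j(y)\rangle+\frac2{b-1}$.
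Then $|\psi_j|\le2$ and
\begin{equation}\label{eq:G}
G(v)=\sum_{s<t}\psi_{t-s}(v_s,v_t).
\end{equation}
For $x=(c,r)$ and $y=(c',r')$, the inner product in $\psi_j$ equals
\[
[c=c']\,\big([r'-r=j]+[r-r'=j]-[r+r'=j]-[r+r'=-j]\big).
\]
It is symmetric in $x$ and $y$, and odd in each of them. We obtain
\begin{equation}\label{eq:cancel}
\psi_j(x,y)+\psi_j(-y,x)=\frac4{b-1},\qquad
\sum_{r\ne0}\psi_j\big((c,r),(c,r)\big)=0.
\end{equation}
The first identity is the reason for this encoding. A hole sees opposite letters
at equal distances on its two sides, so its interaction with the pattern does
not depend on its content. The holes are therefore left free to form the next
level, however weak the interaction between them is.

\smallskip\noindent{\bf Defects.}
Let $w\in\Gamma^\Z$ be arbitrary. The \emph{$k$-window} at $t$ is the word
$(w_{t+ib^k})_{0\le i<b}$. Every position is \emph{$0$-live}. A $k$-live position
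is \emph{$(k+1)$-live} if its $k$-window follows a pattern with the hole at
$i=0$. It is a \emph{$k$-defect} if its $k$-window follows no pattern. We use the
following property.
\begin{itemize}
\item[$(*)$] Let $I$ be an interval of at least $b^k$ positions with no
$i$-defect for $i<k$. Then for each $i\le k$ the $i$-live positions of $I$ are
those in one class $o_i$ modulo $b^i$, and \eqref{eq:toeplitz} holds in $I$ for
the levels below~$k$.
\end{itemize}
This follows by induction on~$i$. The $i$-windows at consecutive $i$-live
positions of $I$ follow patterns and overlap in $b-1$ letters. By uniqueness, a
single pattern is followed along the whole class, and its holes are the
$(i+1)$-live positions. Taking $I=\Z$ shows that a word without defects is
Toeplitz. Conversely, in a Toeplitz word the $k$-live positions are
$o_k+b^k\Z$, by induction, and there are no defects.

\smallskip\noindent{\bf Correlations.}
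For $n\ge1$, let $j(n)\in\{1,\dots,b-1\}$ be congruent to $n$ modulo $b-1$. Note
that $j(bn)=j(n)$. Given a stationary process $W$ over $\Gamma$, let
\[
g(n)=\E\,\psi_{j(n)}(W_0,W_n),\qquad
\varepsilon_k=\P(0\text{ is a $k$-defect}),\qquad S_k=\sum_{i<k}\varepsilon_i.
\]
We compare $g$ with a sequence $g_*$ that does not depend on~$W$. For $n=mb^k$
with $b\nmid m$, and any colour $c$, let
\[
g_*(n)=\frac1{b^{k+1}}\Big(\frac4{b-1}+
\sum_{r\in\Z/b,\ r\ne0,-m}\psi_{j(n)}\big((c,r),(c,r+m)\big)\Big).
\]
Then $|g_*|\le2$ and $g_*(bn)=g_*(n)/b$. Let $\Delta=g-g_*$.

\begin{lemma}\label{lem:estimates}
The following assertions hold for all $k\ge0$.
\begin{enumerate}
\item If $n=mb^k$ and $b\nmid m$, then $|\Delta(n)|\le8bn\,S_{k+1}$.
\item $\sum_{j=1}^{b-1}(b-j)\,\Delta(jb^k)\le-\varepsilon_k+\kappa b^{k+1}S_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $\psi=\psi_{j(n)}$. We charge each pair at distance $n$ to its right end
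if that end is $(k+1)$-live, and to its left end otherwise. Position $t$ receives
\begin{align*}
F_t={}&\psi(W_t,W_{t+n})\,[t+n\text{ is not $(k+1)$-live}]\\
&+\psi(W_{t-n},W_t)\,[t\text{ is $(k+1)$-live}].
\end{align*}
By stationarity $\E F_t=g(n)$. Let $F$ be the mean of $F_t$ over
$0\le t<b^{k+1}$. Suppose that $[-n,n+b^{k+1})$ contains no $i$-defect for
$i\le k$. We use $(*)$ to show that $F=g_*(n)$.

If $t$ has level $i<k$, then $W_{t+n}=W_t$ and $F_t=\psi(W_t,W_t)$. The positions
of level $i$ in $[0,b^{k+1})$ have one colour and carry all digits equally often.
By~\eqref{eq:cancel} they contribute~$0$. The remaining $b$ positions are
$t=o_{k+1}+rb^k$, one for each residue $r$ modulo~$b$.
\begin{itemize}
\item If $r\equiv0$, then $W_{t-n}=-W_{t+n}$, so $F_t=4/(b-1)$
by~\eqref{eq:cancel}.
\item If $r\equiv-m$, then $F_t=0$.
\item Otherwise $F_t=\psi\big((c_k,s_kr),(c_k,s_k(r+m))\big)$, which depends
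neither on $c_k$ nor on~$s_k$.
\end{itemize}
So $F=g_*(n)$. The supposition fails with probability at most
$(2n+b^{k+1})S_{k+1}\le(b+2)nS_{k+1}$. In all cases $|F-g_*(n)|\le6$, and
$6(b+2)\le8b$.

\smallskip
2. Let $Y_t=G(\text{$k$-window at }t)+[t\text{ is a $k$-defect}]$. By
Lemma~\ref{lem:window}, $Y_t\le\kappa$. By~\eqref{eq:G},
\[
\E Y_t=\sum_{j=1}^{b-1}(b-j)\,g(jb^k)+\varepsilon_k.
\]
Suppose that $[0,b^{k+1})$ contains no $i$-defect for $i<k$. By $(*)$, exactly one
$t\in[0,b^k)$ is $k$-live. The others have constant $k$-windows, so $Y_t=0$ for
them. Averaging over $t\in[0,b^k)$ gives
$\E Y_0\le\kappa b^{-k}+\kappa b^{k+1}S_k$.

It remains to check that $\sum_j(b-j)g_*(jb^k)=\kappa b^{-k}$. For $m=j<b$, each
of the $b-2$ inner products in the definition of $g_*$ comes from two edges with
the same tail. Hence $g_*(jb^k)=b^{-k-1}\big(b-2+\frac{2b}{b-1}\big)$, and
multiplying by $\sum_j(b-j)=\binom b2$ gives $\kappa b^{-k}$.
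\qed
\end{proof}

\begin{lemma}\label{lem:toeplitz}
From $b$ and $C$ one can compute a pair interaction $\Phi$ over $\Gamma$ such
that $R_\Phi(W)\le0$ for every stationary process $W$, with equality if and only
if $W$ is almost surely a Toeplitz word.
\end{lemma}
\begin{proof}
Let $\lambda\in(0,\frac12]$ be the $(b-1)!$-th power of a small rational, to be
fixed below. For $n\ge1$ define
\[
K(n)=(b-j(n))\,\lambda^{n/j(n)},\qquad J(n)=K(n)-\frac{K(bn)}b,\qquad
\Phi_n=J(n)\,\psi_{j(n)}.
\]
On each class modulo $b-1$, both $K(n)$ and $K(bn)$ are rational geometric
sequences, so the $\Phi_n$ are given by $2(b-1)$ terms. Let $\Phi_0$ be the
constant $-\sum_nJ(n)g_*(n)$, so that
\[
R_\Phi(W)=\sum_{n\ge1}J(n)\,\Delta(n).
\]

\emph{The constant is rational.} Since $g_*(n)/b=g_*(bn)$,
\[
\sum_nJ(n)g_*(n)=\sum_nK(n)g_*(n)-\sum_nK(bn)g_*(bn)=\sum_{b\nmid n}K(n)g_*(n).
\]
For $b\nmid n$, the rational $g_*(n)$ depends only on $n$ modulo $b(b-1)$. So the
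last expression is a finite sum of rational geometric series, and can be computed
exactly.

\emph{Every defect has a cost.} Let $n=mb^k$ with $b\nmid m$. If $m<b$, then
$j(n)=m$ and $K(n)=(b-m)\lambda^{b^k}$. If $m>b$, then
$m/j(n)\ge\max(2,m/b)$. In both cases $bm/j(n)\ge\max(2,m/b)$. Therefore
\[
J(n)=[m<b]\,(b-m)\,\lambda^{b^k}+J_1(n),\qquad
|J_1(n)|\le b\,\lambda^{b^k\max(2,m/b)}\le b\,\lambda^{2b^k}2^{2-m/b}.
\]
We apply part~2 of Lemma~\ref{lem:estimates} to the first summand and part~1
to~$J_1$. Let $B$ be an integer that exceeds both $\kappa b$ and
$8b^2\sum_{m\ge1}m\,2^{2-m/b}$. We get
\[
R_\Phi(W)\le\sum_{k\ge0}\Big(-\lambda^{b^k}\varepsilon_k
+Bb^k\lambda^{b^k}S_k+Bb^k\lambda^{2b^k}S_{k+1}\Big).
\]
The series converges absolutely. The coefficient of $\varepsilon_i$ in it is
\[
-\lambda^{b^i}+B\sum_{k>i}b^k\lambda^{b^k}+B\sum_{k\ge i}b^k\lambda^{2b^k}.
\]
The exponents in the two sums are distinct integers, all at least $2b^i$. So the
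coefficient is at most
\[
-\lambda^{b^i}+B\sum_{n\ge2b^i}n\lambda^n\le
-\lambda^{b^i}\Big(1-B\sum_{n\ge2}n\lambda^{n/2}\Big).
\]
Fix $\lambda$ so small that $B\sum_{n\ge2}n\lambda^{n/2}\le\frac12$. Then
$R_\Phi(W)\le-\frac12\sum_i\lambda^{b^i}\varepsilon_i$.

Thus the payoff is negative unless all $\varepsilon_i$ vanish. If they do, then
$\Delta=0$ by Lemma~\ref{lem:estimates}, and the payoff is~$0$. By stationarity,
they all vanish if and only if $W$ almost surely has no defect, that is, is
almost surely Toeplitz.
\qed
\end{proof}

\subsection{Nondeterminism}

\begin{lemma}\label{lem:nondet}
\nla\ is not reducible to \zla.
\end{lemma}
\begin{proof}
Consider the nondeterministic automaton over $\{a,b,\#\}$ with states $q_a$ and
$q_b$, which may change state only on~$\#$. The letter $a$ has weight $1$ in
$q_a$, the letter $b$ has weight $1$ in $q_b$, and all other weights are~$0$. Its
language $L$ satisfies
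\[
|u|\cdot L(u^\omega)=\sum_{l=1}^n\max(i_l,j_l)\qquad\text{for }
u=a^{i_1}b^{j_1}\#\cdots a^{i_n}b^{j_n}\#.
\]
Suppose that $L=L_A^{>0}$, and let $n$ be the number of states of~$A$. We show
that $A$ cannot produce all $2^n$ linear pieces of this function.

For a nonempty set $C$ of states, restrict $I-M_u$ to $C$ and replace its first
column by the all-one vector. Let $D_C$ be the determinant, and let $N_C$ be the
determinant obtained with $\gamma_u$ as the first column. If $C$ is a closed
recurrent set of $M_u$, then $D_C\ne0$, and $\pi_C\gamma_u=N_C/D_C$ by Cramer's
rule.

The map $u\mapsto\left(\begin{smallmatrix}M_u&\gamma_u\\0&1\end{smallmatrix}\right)$
is multiplicative. Let $\Lambda$ be the group generated by the nonzero
eigenvalues of $M_a$ and $M_b$. Choose $d>n$ such that the group $\Lambda^d$ of
$d$-th powers is torsion-free. Take $(i_1,j_1,\dots,i_n,j_n)=dy$, where $y$ is a
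vector of positive integers. By the Jordan form, $D_C$ and $N_C$ are finite sums
of expressions $p(y)\mu_1^{y_1}\cdots\mu_{2n}^{y_{2n}}$, with $p$ a complex
polynomial and $\mu_l\in\Lambda^d$. Such sums form an integral domain
$\mathcal R$, the group ring of a free abelian group over a polynomial ring.

For each of the $2^n$ choices $s$ of a larger entry in each pair, let $Y_s$ be
the set of corresponding vectors $y$, ties included. On $Y_s$ the sum of maxima
is a linear form $\ell_s(y)$. The set $Y_s$ is the image of $\nat^{2n}$ under a
unimodular affine map. Since exponential monomials are linearly independent on
$\nat^{2n}$, no nonzero element of $\mathcal R$ vanishes on~$Y_s$.
By~\eqref{eq:periodic}, the product of $N_C-\ell_sD_C$, over all $C$ with
$D_C\ne0$ in $\mathcal R$, vanishes on~$Y_s$. So one factor is zero in
$\mathcal R$. There are fewer than $2^n$ sets $C$, so two choices $s\ne s'$ give
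the same set. Then $(\ell_s-\ell_{s'})D_C=0$ in $\mathcal R$, a contradiction.
\qed
\end{proof}

We collect the consequences for automata.

\begin{theorem}\label{thm:expr}
(a)~There is a rational restart automaton with top value $0$ for which every
ultimately periodic word has negative value.
(b)~\nla\ and \zla\ are incomparable in expressive power.
\end{theorem}
\begin{proof}
(a)~Apply Lemma~\ref{lem:automaton} to the interaction of
Lemma~\ref{lem:toeplitz}. The words without defects form a nonempty closed
shift-invariant set, which carries a stationary process. So the top value is $0$
by Lemma~\ref{lem:stationary}. The value of an ultimately periodic word is the
payoff of a random shift of a periodic word. No Toeplitz word is periodic: a
period preserves the set of $k$-live positions, so it is a multiple of every~$b^k$.

(b)~One direction is Lemma~\ref{lem:nondet}. That \zla\ is not reducible to
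\nla\ is shown in~\cite[Theorem~2]{CDH09}.
\qed
\end{proof}

\section{Closure Properties of Probabilistic Limit-Average Automata}

Over $\{a,b\}$, let $L_a(w)$ and $L_b(w)$ be the lower limiting frequencies of
$a$ and $b$ in~$w$. Each is defined by an automaton with one state.

\begin{theorem}\label{thm:sum}
The language $L_a+L_b$ is not definable in \zla. Hence \zla\ is not closed under
sum.
\end{theorem}
\begin{proof}
Suppose that $L_A^{>0}=L_a+L_b$. Choose $d\ge1$ such that the matrices
$M_a^{di}$, for $i\ge1$, all have the same support. For the words $u_i=a^{di}b$,
the matrices $M_{u_i}$ then have the same reachable closed recurrent sets. Each
$u_i^\omega$ has value~$1$. So there are two distinct words $u,v$ among the $u_i$
for which the same set $C$ attains the maximum in~\eqref{eq:periodic}. As
$\gamma_u-|u|$ has stationary mean $0$ on $C$, there is $h_u:C\to\mathbb R$ with
$(I-M_u)h_u=\gamma_u-|u|$ on~$C$. Define $h_v$ in the same way.

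Let $w=u^{m_1}v^{m_2}u^{m_3}v^{m_4}\cdots$ with $m_l=2^{2^l}$. With positive
probability the run is in $C$ at the end of some copy of $u$ or~$v$, and then it
is in $C$ at the end of all later copies. If a later copy of $u$ leads from $q$
to $q'$ with total weight $X$, then $X-|u|+h_u(q')-h_u(q)$ is bounded and has
conditional expectation~$0$. The same holds for~$v$. The terms in $h_u$ and $h_v$
telescope, except where $w$ switches between $u$ and $v$, which happens $o(n)$
times in $n$ letters. So almost every run that enters $C$ in this way has
value~$1$, and $L_A^{>0}(w)\ge1$.

However, let $\alpha<\alpha'$ be the frequencies of $a$ in the two words $u,v$.
Both are limit points of the frequency of $a$ along~$w$. Hence
$L_a(w)+L_b(w)\le\alpha+1-\alpha'<1$, a contradiction.
\qed
\end{proof}

\section{Decision Problems for Probabilistic Limit-Average Automata}

\subsection{Emptiness}

A \emph{domino system} is a finite set $T$ of tiles with two nonempty relations
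$E_2,E_3\subseteq T^2$. A \emph{tiling} is a map $\tau:\nat^2\to T$ such that
$(\tau(i,j),\tau(i+1,j))\in E_2$ and $(\tau(i,j),\tau(i,j+1))\in E_3$ for all
$i,j$. By compactness, one exists if and only if the whole plane can be tiled.
Berger~\cite{Ber66} proved that the existence of a tiling is undecidable; it is
$\Pi^0_1$-complete.

Let $E_1$ be equality on~$T$. Under the usual coding of pairs by $2^i3^j$, a
tiling exists if and only if some $f:\nat\to T$ satisfies
\begin{equation}\label{eq:domino}
\big(f(k),\,f(ak+a-1)\big)\in E_a\qquad\text{for all $k\ge0$ and $a\in\{1,2,3\}$.}
\end{equation}
Indeed, take $\tau(i,j)=f(2^i3^j-1)$ in one direction, and
$f(k)=\tau(v_2(k+1),v_3(k+1))$ in the other. Here $v_p$ is the $p$-adic valuation.
We also write $\lead_p(x)=x/p^{v_p(x)}\bmod p$ for the lowest nonzero digit of a
nonzero $p$-adic integer~$x$.

\begin{lemma}\label{lem:domino}
From a domino system one can compute a pair interaction $\Phi$ such that
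$\Top(L_\Phi)=0$ if there is a tiling, and $\Top(L_\Phi)<0$ otherwise.
\end{lemma}
\begin{proof}
We use three tracks $a=1,2,3$. Track $a$ has base $b_a=3^a\cdot5$. Its colours
are the tuples $c=(c^3,c^5,u_3,u_5)$ where $c^3=y_0\dots y_{a-1}\in T^a$ and
$c^5=x\in T$ satisfy $(x,y_{a-1})\in E_a$, and $u_p$ is a unit modulo~$p$. For
$p\in\{3,5\}$, the word $c^p$ has length $e=v_p(b_a)$. A letter $(c,r)$ of track
$a$ makes a \emph{$p$-report} if $p^e\nmid r$, and the report is the pair
\[
\big(\text{the tile at index $v_p(r)$ of $c^p$},\ \ u_p\cdot\lead_p(r)\big).
\]
Since $r\ne0$ modulo $b_a$, every letter makes at least one report. A triple of
letters, one from each track, is \emph{consistent} if for each $p$ all its
$p$-reports are equal.

On the alphabet of all triples, let $\Phi$ be the sum of the three interactions
of Lemma~\ref{lem:toeplitz}, with $1$ subtracted from $\Phi_0$ on the
inconsistent triples. By Lemmas~\ref{lem:stationary} and~\ref{lem:toeplitz},
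$\Top(L_\Phi)\le0$. Equality holds if and only if some stationary process almost
surely has three Toeplitz tracks and is consistent at every position. We show
that this is equivalent to~\eqref{eq:domino}.

\emph{Reports of a Toeplitz word.} Consider a Toeplitz word on track $a$, with
data $o_k,c_k,s_k$, and write $b=b_a$. The $o_k$ converge to a $p$-adic integer
$\omega_p$. We call $\omega=(\omega_3,\omega_5)$ the \emph{origin} of the word;
it has a well-defined residue modulo every $3^i5^j$. Let
$f^p=c_0^pc_1^p\cdots\in T^\nat$. A position $t=o_{k+1}+mb^k$ of level $k$
satisfies $t-\omega_p\equiv mb^k\pmod{p^{e(k+1)}}$. If it makes a $p$-report, then
its \emph{depth} $v=v_p(t-\omega_p)$ equals $ek+v_p(m)$, so $k=\lfloor v/e\rfloor$.
The report is
\begin{equation}\label{eq:report}
\Big(f^p(v),\ \ u_p\,s_k\,(b/p^e)^{-k}\,\lead_p(t-\omega_p)\Big),
\end{equation}
where $u_p$ is taken from~$c_k$. Conversely, let $q$ be the other prime and fix
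$v$. If $v_p(t-\omega_p)=v$ and $v_q(t-\omega_q)$ is large enough, then $t$ has
level $\lfloor v/e\rfloor$ and makes a $p$-report. By the Chinese remainder
theorem such integers $t$ exist, with any prescribed value of
$\lead_p(t-\omega_p)$.

\emph{From a tiling to a process.} Let $f$ satisfy~\eqref{eq:domino}. Choose
$\omega$ according to Haar measure, and use it as the origin of all three tracks.
On each track take $s_k=1$, and let $c_k$ be given by
\[
c_k^p=f(ek)\dots f(ek+e-1),\qquad u_p=(b/p^e)^k\bmod p.
\]
This is a colour by~\eqref{eq:domino}. Almost surely every position has a level,
so the words are defined everywhere. The process is stationary, because
translating $\omega$ shifts the words. By~\eqref{eq:report}, every $p$-report at
$t$ equals $\big(f(v_p(t-\omega_p)),\lead_p(t-\omega_p)\big)$, whichever track
makes it. So all positions are consistent.

\emph{From a process to a tiling.} Take three Toeplitz words that are consistent
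at every position. We first show that their origins agree. Let $\omega$ be the
origin of track~$1$, and suppose that the origin of track $a$ differs from it
modulo $b_a^k$. Then track $a$ carries the same letter at all positions
$t\equiv\omega\pmod{b_a^k}$. This letter makes a $p$-report for some~$p$. Among
these positions there are two where track~$1$ makes $p$-reports of the same large
depth, with different values of $\lead_p(t-\omega_p)$. By~\eqref{eq:report} these
two reports differ, which contradicts consistency.

As the origins agree, for each $p$ and $v$ there is a position where all three
tracks make a $p$-report of depth~$v$. So the tracks have the same sequence
$f^3$, and the same sequence~$f^5$. On track~$1$ we have $f^3=f^5$, because $E_1$
is equality. Call this sequence~$f$. The colour $c_k$ of track $a$ then has
$c_k^5=f(k)$ and $c_k^3=f(ak)\dots f(ak+a-1)$, which gives~\eqref{eq:domino}.
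\qed
\end{proof}

We next reduce the alphabet to two letters, by storing letters in the distances
between $1$'s.

\begin{lemma}\label{lem:binary}
From a pair interaction $\Phi$ one can compute a pair interaction $\Phi'$ over
$\{0,1\}$, with $\Phi'_0$ constant and $\Phi'_n(x,y)=J'(n)\,xy$, such that
$\Top(L_{\Phi'})\ge0$ if and only if $\Top(L_\Phi)\ge0$.
\end{lemma}
\begin{proof}
We may assume that $\Phi_0=0$ and $\Phi_t(x,x)=0$ for $t\ge2$. To achieve this,
subtract $\Phi_t(x,x)$ from $\Phi_t(x,y)$ for $t\ge2$, and move the subtracted
amounts and $\Phi_0(x)$ into $\Phi_1(x,y)$. This changes $H_\Phi$ by a bounded
amount.

Give each letter a \emph{phase} in $\Z/3$, which $\Phi$ ignores. Assign distinct
powers $p(x)$ of $10$ to the phased letters $x$, and let $\ell=10\max p$. For a
word $w$ whose phases increase by one at each step, the \emph{code} of $w$ has
$1$'s exactly at the positions $t\ell+p(w_t)$. Let $D_t$ be the set of numbers
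$t\ell+p(y)-p(x)$ such that the phase of $y$ is that of $x$ plus~$t$. A distance
is \emph{forbidden} if it is less than $3.5\ell$ and not in $D_1\cup D_2\cup D_3$.
Define
\[
J\big(t\ell+p(y)-p(x)\big)=\Phi_t(x,y)\qquad(t\ge1,\ x\ne y),
\]
and $J=0$ elsewhere. The argument determines $t$, $x$ and $y$, so $J$ is well
defined. Choose an integer $N\ge1+\|\Phi\|+\sum_nn|J(n)|$, and let
\[
\Phi'_0=-N,\qquad J'(n)=J(n)+Nn\,[n\in D_1]-N'\,[n\text{ is forbidden}],
\]
where the integer $N'$ exceeds $2\sum_n\big(|J(n)|+Nn\,[n\in D_1]\big)$. This is
again given by finitely many terms.

On the code of an infinite word $w$, the rewards $Nn$ cancel $\Phi'_0$, and the
value is $L_\Phi(w)/\ell$. So $\Top(L_\Phi)\ge0$ implies $\Top(L_{\Phi'})\ge0$.

Now let $\Top(L_\Phi)\le-\epsilon$ with $0<\epsilon\le1$. Considering $u^\omega$
shows that $H_\Phi(u)\le\|\Phi\|-\epsilon|u|$ for all~$u$. Let $v$ maximize
$H_{\Phi'}$ among binary words of length~$n$. No two $1$'s of $v$ are at a
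forbidden distance, since erasing one of them would increase~$H_{\Phi'}$. In
particular, $1$'s at a distance in $D_1$ are consecutive. Split the $1$'s into
maximal \emph{chains} whose gaps lie in~$D_1$.

Each chain is a translate of a code or of its mirror image. To see this, write
its gaps as $\ell+p(y_i)-p(x_i)$. Two consecutive gaps sum to an element of
$D_2$. Comparing decimal digits gives $y_i=x_{i+1}$ (a forward junction) or
$x_i=y_{i+1}$ (a backward junction). If two consecutive junctions were of
different kinds, then the three gaps would sum to $3\ell$ plus two powers of $10$
minus two powers of $10$, where the phases rule out any cancellation. This
distance is forbidden. So all junctions are of one kind, as claimed.

Let there be $c$ chains, and let $s$ be the sum of all their gaps, so that
$n-s\ge c$. The chains contain at least $s/(2\ell)$ ones. Within a chain that
encodes $u$, the couplings $J$ contribute $H_\Phi(u)$. Between a chain and all
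later ones they contribute at most $\sum_mm|J(m)|$. Hence
\[
H_{\Phi'}(v)\le-N(n-s)+(N-1)c-\frac{\epsilon s}{2\ell}
\le-\frac{\epsilon n}{2\ell},
\]
and $\Top(L_{\Phi'})<0$.
\qed
\end{proof}

For the upper bound we use a theorem of Chatterjee, Saona and
Ziliotto~\cite{CSZ22}: in every finite partially observable Markov decision
process, and for every $\epsilon>0$, some deterministic finite-memory strategy is
$\epsilon$-optimal for the expected $\liminf$ average reward. When there are no
observations, such a strategy is an ultimately periodic word.

\begin{lemma}\label{lem:approx}
Let $A$ be a rational automaton in which all states are reachable. Let
$r_n=\max\{\gamma_u(q)\mid q\in Q,\ u\in\Sigma^n\}$ and $V=\inf_{n\ge1}r_n/n$. Then
$\Top(L_A^{>0})=V$, some word attains $V$, and $V$ can be computed from $A$ to any
given precision.
\end{lemma}
\begin{proof}
Let $\P_{q,w}$ be the law of the sequence of states and letters when $w$ is read
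from~$q$. Each block of $n$ letters has conditional expected weight at most
$r_n$. By the strong law for martingales, the $\limsup$ of the average weights is
at most $V$, almost surely under every~$\P_{q,w}$. So $\Top(L_A^{>0})\le V$.

Take a state and a word that attain $r_n$, extend the word arbitrarily, and shift
the run by a uniform time in $[0,n)$. The resulting law is a mixture of laws
$\P_{q,w}$. Such mixtures form a weakly compact set, since
$(q,w)\mapsto\P_{q,w}$ is continuous on a compact space. A limit point as
$n\to\infty$ is a stationary mixture, with expected weight at least $V$ per step.
By the ergodic theorem its average weights converge almost surely. The limit has
mean at least $V$ and is at most $V$, so it equals~$V$. Hence under some
$\P_{q,w}$ almost all runs have value~$V$. If $v$ leads to $q$ with positive
probability, then $L_A^{>0}(vw)=V$.

By~\cite{CSZ22}, for each $\epsilon>0$ some ultimately periodic word $w'$ has
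expected value at least $V-\epsilon$ from~$q$. Then
$L_A^{>0}(vw')\ge V-\epsilon$. To approximate $V$, enumerate the upper bounds
$r_n/n$ and the values of ultimately periodic words until they are close enough.
\qed
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The emptiness problem for \zla\ is undecidable, and is $\Pi^0_1$-complete. It is
$\Pi^0_1$-hard already for restart automata over two letters with threshold~$0$,
in both the positive and the almost-sure semantics. In contrast, the top value of
every \zla-automaton can be computed to any given precision.
\end{theorem}
\begin{proof}
Given a domino system, apply Lemmas~\ref{lem:domino}, \ref{lem:binary}
and~\ref{lem:automaton} in turn. The top value is attained, by
Lemma~\ref{lem:stationary}. So some word has value at least $0$ if and only if
there is a tiling. For an arbitrary automaton, remove the unreachable states. By
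Lemma~\ref{lem:approx}, the top value can be approximated, and some word has
value at least $\nu$ if and only if $r_n\ge n\nu$ for all $n$. This is a
$\Pi^0_1$ condition.
\qed
\end{proof}

The automata in the reduction are simple enough to give two statements that do
not mention automata.

\begin{corollary}\label{cor:ising}
The following problems, with rational data, are undecidable.
\begin{enumerate}
\item Given $h$, $\nu$, and couplings $J(n)$ that are a finite sum of decaying
geometric sequences supported on arithmetic progressions, does the Ising chain
with energy $-\sum_{s<t}J(t-s)\sigma_s\sigma_t-h\sum_t\sigma_t$, where
$\sigma_t=\pm1$, have ground-state energy per site at most~$\nu$?
\item Given a system $x_{t+1}=Ax_t+Bu_t$ where $A$ has spectral radius less
than~$1$, an initial vector, a set $U$ of two input vectors, a positive definite
quadratic form $c$, and $\nu$, is there a sequence of inputs from $U$ with
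$\limsup_n\frac1n\sum_{t<n}c(x_t,u_t)\le\nu$?
\end{enumerate}
\end{corollary}
\begin{proof}
1. For $\Phi'$ as in Lemma~\ref{lem:binary}, we have
$H_{\Phi'}(v)\le|v|\,\Top(L_{\Phi'})+\|\Phi'\|$, and hence
$\Top(L_{\Phi'})=\lim_n\max_{|v|=n}H_{\Phi'}(v)/n$. Substitute
$v_t=(1+\sigma_t)/2$. Up to a bounded error, $-H_{\Phi'}$ becomes an Ising energy
plus a constant per site. The field and the constant are rational, because
$\sum_nJ'(n)$ is.

2. Take an automaton from the proof of Theorem~\ref{thm:main}. Let $x_t$ be its
state distribution, and encode the two letters by unit vectors~$u$. Then
$x_{t+1}=Ax_t+Bu_t$ with $A=\theta P^{\mathsf T}$, and the expected weight is a
bilinear form $x^{\mathsf T}Fu$. Let $S$ be the rational solution of
$S-A^{\mathsf T}SA=I$, and let
\[
c(x,u)=-x^{\mathsf T}Fu+x^{\mathsf T}Sx-(Ax+Bu)^{\mathsf T}S(Ax+Bu)+N\|u\|^2.
\]
Since $c(x,0)=\|x\|^2$, this form is positive definite for large~$N$. The terms
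in $S$ telescope, so the $\limsup$ average cost of a word is $N$ minus its value.
Take $\nu=N$.
\qed
\end{proof}

\subsection{Universality}

It is undecidable whether a rational probabilistic automaton on finite words
accepts some word with probability greater than
$\frac12$~\cite{Paz71,GO10}. The next proof is the usual reduction from this
problem (compare~\cite{MHC03,CLSZ24}).

\begin{theorem}\label{thm:univ}
The universality problems for \zla\ and \asla\ are undecidable.
\end{theorem}
\begin{proof}
Given an automaton on finite words, add a letter $\#$ that resets it to its
initial distribution. This letter has weight $-1$ from accepting states and $1$
from the other states, and all other weights are~$0$. On a fixed word the weights
of different occurrences of $\#$ are independent. So both semantics give the
$\liminf$ of the expected averages. A block accepted with probability $p$
contributes $1-2p$ in expectation. If no finite word has $p>\frac12$, then all
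values are nonnegative. If $u$ has $p>\frac12$, then $(u\#)^\omega$ has negative
value.
\qed
\end{proof}

\noindent{\bf Open question.} The last reduction does not produce restart
automata. We do not know whether their universality problem is decidable.

\begin{thebibliography}{99}

\bibitem{BB82}
P.~Bak and R.~Bruinsma.
One-dimensional Ising model and the complete devil's staircase.
\emph{Phys. Rev. Lett.}, 49:249--251, 1982.

\bibitem{Ber66}
R.~Berger.
The undecidability of the domino problem.
\emph{Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem{CDH09}
K.~Chatterjee, L.~Doyen, and T.~A. Henzinger.
Probabilistic weighted automata.
In \emph{Proc. CONCUR}, 2009. arXiv:0909.1647.

\bibitem{CHT11}
K.~Chatterjee, T.~A. Henzinger, and M.~Tracol.
The decidability frontier for probabilistic automata on infinite words.
arXiv:1104.0127, 2011.

\bibitem{CLSZ24}
K.~Chatterjee, D.~Lurie, R.~Saona, and B.~Ziliotto.
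Uniform value and decidability in ergodic blind stochastic games.
arXiv:2405.12583, 2024.

\bibitem{CLSZ26}
K.~Chatterjee, D.~Lurie, R.~Saona, and B.~Ziliotto.
Approximating the uniform value in hidden stochastic games with Doeblin condition.
arXiv:2602.06480, 2026.

\bibitem{CSZ22}
K.~Chatterjee, R.~Saona, and B.~Ziliotto.
Finite-memory strategies in POMDPs with long-run average objectives.
\emph{Math. Oper. Res.}, 47(1):100--119, 2022.

\bibitem{EKM20}
A.~van Enter, H.~Koivusalo, and J.~Miekisz.
Sturmian ground states in classical lattice-gas models.
\emph{J. Stat. Phys.}, 178:832--844, 2020.

\bibitem{GO10}
H.~Gimbert and Y.~Oualhadj.
Probabilistic automata on finite words: decidable and undecidable problems.
In \emph{Proc. ICALP}, 2010.

\bibitem{JK69}
K.~Jacobs and M.~Keane.
0-1-sequences of Toeplitz type.
\emph{Z. Wahrscheinlichkeitstheorie verw. Geb.}, 13:123--131, 1969.

\bibitem{MHC03}
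O.~Madani, S.~Hanks, and A.~Condon.
On the undecidability of probabilistic planning and related stochastic
optimization problems.
\emph{Artif. Intell.}, 147:5--34, 2003.

\bibitem{Paz71}
A.~Paz.
\emph{Introduction to Probabilistic Automata}.
Academic Press, 1971.

\bibitem{Rob71}
R.~M. Robinson.
Undecidability and nonperiodicity for tilings of the plane.
\emph{Invent. Math.}, 12:177--209, 1971.

\end{thebibliography}
\end{document}
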